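\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Sob}{\mathsf H}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Open Scattering Channels in the Quantum $N$-Body Problem}
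\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for generic short-range pair potentials, every scattering channel of an $N$-body Schr\"odinger operator is open to every other one. The number of particles, their masses and the space dimension are arbitrary, and no many-body forces are used. For generic smooth potentials of a given finite range, no block of the scattering matrix vanishes at any non-threshold energy allowed by energy conservation. In dimension two or more, each block has infinite rank between any two open sets of directions. For generic potentials decaying like $|y|^{-\mu}$, $\mu>1$, the same holds at almost every energy. This confirms, for the $N$-body problem, the expectation of Hempel, Post and Weder that scattering channels are generically open. The proof rests on the observation that $N$ rapidly oscillating pair potentials, placed along a cycle through all particles, act in $N$-th order of perturbation theory like a localized $N$-body force.
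\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Asymptotic completeness for short-range $N$-body systems \cite{SS,Graf} says that every scattering state eventually separates into bound clusters which move freely. It lists the possible outcomes of a collision, but it does not say which of them occur. Can two given clusters exchange a particle, be excited to given levels, or break up into given fragments? Energy conservation excludes some of these reactions, and symmetries may exclude others.

Hempel, Post and Weder \cite{HPW} raised this question for multi-channel scattering in general, with the $N$-body problem as their first example. They expected any two channels to be open to each other in a generic sense, and they pointed out that no general method was available for proving this. For manifolds with ends they showed that openness is stable under perturbations. Genericity, and openness at prescribed energies, were posed as problems at the end of their Section~5. We solve both problems for the $N$-body problem with pair interactions.

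\subsection{Open scattering channels}

Consider $N$ particles in $\R^d$ which interact through pair potentials $V=(V_{ij})_{i<j}$. A channel $\alpha$ consists of a partition of the particles into at least two clusters and a bound state of each cluster. Let $E_\alpha$ be the sum of the bound state energies. The block $S_{\beta\alpha}(\lambda)$ of the scattering matrix describes the reaction $\alpha\to\beta$ at total energy $\lambda$. It maps functions of the incoming direction to functions of the outgoing direction. Our main result, Theorem~\ref{thm:main}, says that for $V$ in a residual set
\begin{equation}\label{eq:open}
 S_{\beta\alpha}(\lambda)\ne0\qquad\text{for all channels $\alpha,\beta$ and for $\lambda>\max\{E_\alpha,E_\beta\}$.}
\end{equation}
If $V$ varies among the smooth potentials supported in a given ball, then \eqref{eq:open} holds at \emph{every} energy that is not a threshold. If $V$ varies in the Schwartz space, or among the continuous potentials that are $o(|y|^{-\mu})$ for a given $\mu>1$, it holds at almost every energy. For $d\ge2$ the block has infinite rank, even after the incoming and outgoing directions are restricted to arbitrary non-empty open sets.

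Thus a generic system obeys no selection rule for its channels other than conservation of energy. The result covers rearrangement collisions below the break-up threshold, where high-energy methods give no information. Genericity cannot be omitted; see Example~\ref{ex:closed}.

\subsection{An effective $N$-body force}

If we could add a localized $N$-body potential $U$ to the Hamiltonian, the argument would be short. The first variation of a scattering amplitude is a multiple of $\int U\tilde\Psi\Psi$, where $\Psi$ and $\tilde\Psi$ are generalized eigenfunctions. By unique continuation this cannot vanish for all $U$. A pair potential, however, only tests integrals of $\tilde\Psi\Psi$ over unbounded affine subspaces, and unique continuation says nothing about those. A pair potential also changes the clusters, and hence the channels themselves.

We therefore differentiate $N$ times, in the directions
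\[
 w_j=q_j(x_j-x_{j+1})\,\e^{\im k\omega\cdot(x_j-x_{j+1})},\qquad j=1,\dots,N,\quad x_{N+1}=x_1,
\]
and let $k\to\infty$. Each proper partial product of the $w_j$ oscillates, but the full product does not. It turns out that all mixed derivatives of the amplitude of order less than $N$ are $O(k^{-\infty})$. The mixed derivative of order $N$ is asymptotic to a non-zero multiple of
\[
 k^{-2(N-1)}\int U\tilde\Psi\Psi\dd x,\qquad U=\prod_{j=1}^Nq_j(x_j-x_{j+1}).
\]
The function $U$ can be concentrated near a point of the configuration space. No cluster of a channel contains the whole cycle, so these derivatives of the channel energies are $O(k^{-\infty})$ as well.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the setting and collects the facts we use. Section~\ref{sec:force} constructs the effective force. Section~\ref{sec:stable} is an auxiliary step, which shows that generically all channels persist under perturbations. In Section~\ref{sec:deriv} we compute the mixed derivatives of the scattering matrix. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives examples. Two standard estimates are proved in the appendices, in the uniform versions that we need.

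\subsection{Notes on the literature}

The results closest to ours in content are those of Ito and Skibsted \cite{IS1,IS2}. For a class of manifolds that includes Euclidean and hyperbolic ends, they showed that the off-diagonal blocks of the scattering matrix are injective, which proved the conjecture of \cite{HPW} in that class. Their argument uses a Rellich theorem on each end. The channels of an $N$-body system are not attached to separate ends, and the analogous unconditional statement is false.

For $N$-body systems, Yafaev \cite{Ya} and Skibsted \cite{Sk1,Sk2} constructed the scattering matrix at all non-threshold energies and proved its continuity. Enss and Weder \cite{EW} recovered the pair potentials from high-velocity limits of the scattering operator. Skibsted and Wang \cite[Sec.~6.3]{SW} studied the absence of transmission in the limit where the energy tends to a two-cluster threshold. We know of no earlier result that gives the non-vanishing of all rearrangement blocks for general $N$.

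Several ideas are borrowed. The combination of first-order perturbation theory, unique continuation and Baire's theorem goes back to Agmon, Herbst and Skibsted \cite{AHS}, who used it to remove embedded eigenvalues in the generalized $N$-body problem. Producing many-body terms from two-body terms in high order of perturbation theory is the idea behind the ``perturbation gadgets'' for spin systems of Kempe, Kitaev and Regev \cite{KKR} and of Jordan and Farhi \cite{JF}. Effective potentials generated by fast oscillations are familiar from one-body theory \cite{DVW}, and mixed derivatives in several small parameters are a standard tool in inverse problems \cite{KLU}. The weighted estimate of Appendix~\ref{app:weights} follows Froese and Herbst \cite{FH}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some basic notation}

We write $\jp x=(1+|x|^2)^{1/2}$ and $\|u\|_r=\|\jp x^ru\|_{L^2}$. The Fr\'echet space of functions with $\|u\|_r<\infty$ for all $r$ is denoted by $L^2_\infty$, the Sobolev spaces by $\Sob^l$, the Schwartz space by $\mathcal S$, and the ball of radius $R$ about $0$ by $B_R$. Inner products are antilinear in the first argument. A property is \emph{generic} in a Fr\'echet space if it holds on a countable intersection of open dense sets.

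\subsection{Hamiltonians and pair potentials}

Fix $N\ge2$, $d\ge1$ and masses $m_i>0$. Let
$X=\{x\in(\R^d)^N:\sum m_ix_i=0\}$, with $|x|^2=\sum2m_i|x_i|^2$, and
\[
 H=H(V)=-\Delta+\sum_{i<j}V_{ij}(x_i-x_j)\qquad\text{in }L^2(X).
\]
For $\mu>1$ let $\mathcal V_\mu$ be the Banach space of tuples of real continuous functions with $\jp y^\mu V_{ij}(y)\to0$ as $|y|\to\infty$, with the weighted supremum norm. For $\rho>0$ let $\D_\rho$ be the separable Fr\'echet space of tuples of real smooth functions supported in $\{|y|\le\rho\}$.

\begin{definition}
A Fr\'echet space of potentials is \emph{admissible} if it is continuously embedded in some $\mathcal V_\mu$ and contains $\bigcup_\rho\D_\rho$ as a dense subspace.
\end{definition}

Examples are $\mathcal V_\mu$ and the Schwartz space. By the closed graph theorem, each $\D_\rho$ is continuously embedded in any admissible space.

A cluster $C\subset\{1,\dots,N\}$ has its own configuration space $X^C$ and Hamiltonian $H^C$. For a single particle, $H^C=0$ on $\C$. A \emph{partition} $a$ will always have at least two clusters. It gives an orthogonal decomposition $X=X^a\oplus X_a$ with $X^a=\bigoplus_{C\in a}X^C$. We write $H=H_a+I_a$, where $I_a$ is the sum of the potentials between different clusters.

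The set $\mathcal T(V)$ of \emph{thresholds} consists of the sums $\sum_{C\in a}E_C$ of eigenvalues $E_C$ of the $H^C$. By the HVZ theorem \cite{RS}, the essential spectrum is $[\Sigma,\infty)$, where
\[
 \Sigma(V)=\min\mathcal T(V)=\min_a\sum_{C\in a}\inf\sigma(H^C).
\]
In particular $\Sigma$ is continuous in the supremum norm.

We use unique continuation \cite{RS} in the following form. If $V\in\D_\rho$, then a non-zero solution of $(H-\lambda)\Psi=0$ is smooth and does not vanish on any open set. Hence the product of two such solutions is non-zero on a dense set.

\subsection{Mourre estimates}

Let $D=-\frac\im2(x\cdot\nabla+\nabla\cdot x)$. For $V\in\D_\rho$ put
\[
 H'=\im[H,D]=-2\Delta-\sum_{i<j}(y\cdot\nabla V_{ij})(x_i-x_j).
\]
The Mourre estimate \cite{PSS} states that every $E\notin\mathcal T(V)$ lies in an open interval $I$ with $1_I(H)H'1_I(H)\ge c1_I(H)-K$, where $c>0$ and $K$ is compact. One can take $K=0$ if $E$ is not an eigenvalue. Moreover, the thresholds and eigenvalues form a closed countable set.

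Split $u$ into $1_I(H)u$ and a remainder, whose graph norm is controlled by $\|(H-E)u\|$. Since $\|K1_{X\setminus B_R}\|\to0$ for compact $K$, we obtain constants $c,c',R>0$ with
\begin{equation}\label{eq:mourre}
 c\|u\|^2\le\langle u,H'u\rangle+c'\|(H-E)u\|^2+c'\|u\|^2_{L^2(B_R)},\qquad u\in\Sob^2 .
\end{equation}

\begin{definition}
A point $(V,E)\in\D_\rho\times\R$ is \emph{regular} if \eqref{eq:mourre} holds for some constants. It is \emph{strictly regular} if the last term can be omitted.
\end{definition}

Both conditions are open, with locally uniform constants. The point $(V,E)$ is regular if $E\notin\mathcal T(V)$, and strictly regular if, in addition, $E$ is not an eigenvalue. The next lemma is proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
Let $(V_0,E_0)$ be regular.
\begin{enumerate}
\item[(a)] There is a neighborhood of $(V_0,E_0)$ such that the normalized eigenfunctions belonging to its points lie in $\mathcal S$, are bounded in $L^2_\infty$, and form a relatively compact subset of $L^2$. In particular, $\dim\Ker(H(V)-E)$ is bounded and upper semicontinuous there.
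\item[(b)] Let $\Pi$ be the projection onto $\Ker(H(V_0)-E_0)$. For every $r\ge0$,
\[
 \|u\|_r\lesssim\|(H(V_0)-E_0)u\|_{r+1}+\|\Pi u\|,\qquad u\in\Sob^2 .
\]
Hence $\mathcal R=L^2_\infty\cap\Ran(H(V_0)-E_0)$ is closed in $L^2_\infty$, and the solution operator $\mathsf R\colon\mathcal R\to L^2_\infty$ with $\Pi\mathsf R=0$ is continuous.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:decay}
Let $(V_0,\lambda_0)$ be strictly regular. There is an open interval $I\ni\lambda_0$ with the following property. For $\chi\in C_c^\infty(I)$ and $l\in\mathbb N$,
\[
 \|\jp D^{-l-1}\e^{-\im\tau H(V)}\chi(H(V))\jp D^{-l-1}\|\lesssim\jp\tau^{-l},\qquad\tau\in\R,
\]
uniformly for $V$ in a neighborhood of $V_0$ in $\D_\rho$, which may depend on $l$.
\end{lemma}

\begin{proof}
We use the following theorem of Jensen, Mourre and Perry \cite{JMP}. Let $H$ and $D$ be self-adjoint with a common core. Assume that $\e^{\im\theta D}$ preserves the domain of $H$, with bounds locally uniform in $\theta$, that all iterated commutators of $H$ with $D$ are $H$-bounded, and that $1_I(H)\im[H,D]1_I(H)\ge c1_I(H)$ with $c>0$. Then $\jp D^{-n}(H-z)^{-n}\jp D^{-n}$ is uniformly bounded for non-real $z$ with real part in a compact subset of $I$. Stone's formula and $l$ integrations by parts turn this into the asserted decay.

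By strict regularity, the positivity assumption holds with fixed $I$ and $c$ for $V$ near $V_0$. If the estimate were not uniform on any neighborhood, the best constants would tend to infinity along a sequence $V_n\to V_0$. This is impossible, because the theorem applies to the operators $\bigoplus_nH(V_n)$ and $\bigoplus_nD$.
\end{proof}

\subsection{Channels and the scattering matrix}

A \emph{channel} $\alpha$ consists of a partition $a$ and real normalized eigenfunctions $\varphi_C$ of $H^C$, $C\in a$, taken from fixed orthonormal bases of the eigenspaces. Let $E_C$ be the eigenvalues, and put $\varphi_\alpha=\bigotimes\varphi_C$, $E_\alpha=\sum E_C$ and $h_\alpha=-\Delta+E_\alpha$ in $L^2(X_a)$. For $V\in\mathcal V_\mu$ the wave operators
\[
 W_\alpha^\pm f=\lim_{\tau\to\pm\infty}\e^{\im\tau H}\bigl(\varphi_\alpha\otimes\e^{-\im\tau h_\alpha}f\bigr)
\]
exist and are isometric. For each sign their ranges are mutually orthogonal and span the continuous subspace of $H$ \cite{SS,Graf,Sk2}. We set $S_{\beta\alpha}=(W_\beta^+)^*W_\alpha^-$; the partition of $\beta$ is always called $b$.

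Let $\Sp_a$ be the unit sphere of $X_a$. The unitary map
\[
 f\mapsto2^{-1/2}(\lambda-E_\alpha)^{(\dim X_a-2)/4}\hat f\bigl((\lambda-E_\alpha)^{1/2}\,\cdot\,\bigr)
\]
onto $L^2((E_\alpha,\infty);L^2(\Sp_a))$ diagonalizes $h_\alpha$. In this representation $S_{\beta\alpha}$ acts by contractions
\[
 S_{\beta\alpha}(\lambda)\colon L^2(\Sp_a)\to L^2(\Sp_b),\qquad\lambda>\max\{E_\alpha,E_\beta\}.
\]
We always take the version that is weakly continuous away from thresholds and eigenvalues \cite{Ya,Sk1}.

Let $\Sp_a'$ be the open dense set of those $\xi\in\Sp_a$ for which $\xi_i\ne\xi_j$ whenever $i$ and $j$ lie in different clusters. Put $\mathcal Y_a=C_c^\infty(\Sp_a')$. By the \emph{wave packet} $\chi Y$, where $\chi\in C_c^\infty((E_\alpha,\infty))$ and $Y\in\mathcal Y_a$, we mean the function $f\in\mathcal S(X_a)$ that is represented by $\chi(\lambda)Y$.

We call a channel \emph{stable} if each $E_C$ is a simple discrete eigenvalue. A stable channel is determined, up to signs, by its \emph{label}: the partition and the positions of the $E_C$ in the increasing lists of eigenvalues. There are countably many labels, and we also denote them by $\alpha,\beta$. The set $\mathcal O_\alpha$ of potentials for which $\alpha$ labels a stable channel is open in the supremum norm. Locally on $\mathcal O_\alpha$ we choose the signs of the $\varphi_C(V)$ continuously; they play no role in our results. The next lemma is proved in Appendix~\ref{app:states}.

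\begin{lemma}\label{lem:states}
\textup{(a)} The operators $W_\alpha^\pm(V)$ are strongly continuous on $\mathcal O_\alpha\subset\mathcal V_\mu$.

Now let $V_0\in\mathcal O_\alpha\cap\D_\rho$, and let $f$ be a wave packet at $V_0$. Keep $f$ fixed, and put
\[
 u^0(\tau)=\varphi_\alpha(V)\otimes\e^{-\im\tau h_\alpha(V)}f,\qquad u(\tau)=\e^{-\im\tau H(V)}W_\alpha^-(V)f .
\]

\textup{(b)} Near $V_0$, the function $V\mapsto u(\tau)\in L^2$ is $C^\infty$ on finite-dimensional affine subspaces of $\D_\rho$. If $\partial$ is a derivative of order $n\ge0$ in directions of supremum norm at most $1$, then for all $M$
\[
 \|\partial u(\tau)\|\lesssim\jp\tau^n\quad(\tau\in\R),\qquad
 \|\partial(u-u^0)(\tau)\|\lesssim\jp\tau^{-M}\quad(\tau\le0).
\]
The constants do not depend on $V$ or on the directions.

\textup{(c)} At $V_0$, both $u(\tau)$ and $u^0(\tau)$ are bounded in every $\Sob^l$. As $\tau\to-\infty$, the difference $u-u^0$ decays rapidly in $\Sob^l(X)$, and $u^0$ decays rapidly in $\Sob^l(X\setminus\mathcal X_a)$. Here $\mathcal X_a$ is the set where all distances between particles of different clusters exceed $\rho$.

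\textup{(d)} We have $u(0)=\int\e^{\im\sigma H}F(\sigma)\dd\sigma$ with $F(\sigma)\in\mathcal S(X)$. Each Schwartz seminorm of $\jp\sigma^MF(\sigma)$ is bounded, uniformly in $\sigma$ and for $V$ in some neighborhood of $V_0$.
\end{lemma}

\subsection{A selection lemma}

We write $\pi(V,\lambda)=V$. If $O\subset\D_\rho$ is open and $K\subset\R$ is compact, then $\pi$ maps closed subsets of $O\times K$ to closed subsets of $O$.

\begin{lemma}\label{lem:select}
Let $Z_1\supset Z_2\supset\cdots$ be closed subsets of $O\times K$ that are eventually empty. Suppose that $\pi(Z_1)$ has an interior point. Then there are $n$, a non-empty open set $O'\subset O$ and a function $\lambda\colon O'\to K$ such that $(V,\lambda(V))\in Z_n\setminus Z_{n+1}$ for all $V\in O'$, and $\lambda$ is continuous at generic points of $O'$.
\end{lemma}

\begin{proof}
Take the largest $n$ for which $\pi(Z_n)$ has non-empty interior, and remove $\pi(Z_{n+1})$ from this interior. The function $\lambda(V)=\min\{\lambda:(V,\lambda)\in Z_n\}$ is lower semicontinuous, hence continuous at generic points.
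\end{proof}

\section{An effective $N$-body force}\label{sec:force}

Fix $V_0\in\D_\rho$ and write $H=H(V_0)$. Let $\I=\{1,\dots,N\}$ number the edges $(j,j+1)$ of a cycle through all particles, and put $y_j=x_j-x_{j+1}$, where $x_{N+1}=x_1$. We call $A\subset\I$ \emph{proper} if $\emptyset\ne A\ne\I$. Fix a unit vector $\omega\in\R^d$ and functions $q_j\in C_c^\infty(\{|y|<\rho\})$ with $0\le q_j\le1$. For large $k$ define
\begin{equation}\label{eq:w}
 w_j=q_j(y_j)\,\e^{\im k\theta_j\cdot x},\qquad U=\prod_{j\in\I}q_j(y_j),
\end{equation}
where $\theta_j\in X$ is given by $\theta_j\cdot x=\omega\cdot y_j$. The real and imaginary parts of $w_j$ are pair potentials in $\D_\rho$. The frequencies $\theta_A=\sum_{j\in A}\theta_j$ satisfy
\begin{equation}\label{eq:theta}
 \theta_\I=0,\qquad\theta_A\ne0\quad\text{for proper }A .
\end{equation}
Indeed, the coefficient of $x_j$ in $\sum_{i\in A}y_i$ is $1_A(j)-1_A(j-1)$.

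The differences $y_j$ determine $x\in X$. Hence $U$ has compact support, and it can be concentrated near any point close to $0$. By unique continuation:
\begin{equation}\label{eq:ucp}
 \parbox{0.82\textwidth}{if $\Psi,\tilde\Psi\ne0$ solve $(H-\lambda)\Psi=(H-\lambda)\tilde\Psi=0$, then $\int U\tilde\Psi\Psi\dd x\ne0$ for some choice of the $q_j$.}
\end{equation}

Suppose that a function $\Phi(V)$ has a Taylor series at $V_0$ on each finite-dimensional affine subspace. We denote by $\Phi_A$ the coefficient of $\prod_{j\in A}z_j$ in the complexified series $\Phi(V_0+\sum z_jw_j)$. For smooth $\Phi$ this is the mixed derivative in the directions $w_j$, $j\in A$, extended complex multilinearly. The product rule reads $(\Phi\tilde\Phi)_A=\sum_{B\subset A}\Phi_B\tilde\Phi_{A\setminus B}$.

\begin{lemma}\label{lem:normal}
There are unique formal series $P_A=\sum_{n\ge0}k^{-n}P_{A,n}$, $A\ne\I$, of differential operators with smooth coefficients such that $P_\emptyset=1$ and $\U_A=\e^{\im k\theta_A\cdot x}P_A$ satisfies
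\begin{equation}\label{eq:normal}
 [H,\U_A]=-\sum_{j\in A}w_j\U_{A\setminus j}.
\end{equation}
The coefficients of $P_{A,n}$ are bounded with all derivatives, and they are supported in $K_A=\{x:y_j\in\supp q_j\text{ for }j\in A\}$. On any open set they depend only on the restrictions of the potential and of the $q_j(y_j)$ to that set. Moreover,
\begin{equation}\label{eq:Q}
 Q:=\sum_{j\in\I}w_j\U_{\I\setminus j}=\sum_{j\in\I}q_jP_{\I\setminus j}=\kappa k^{-2(N-1)}U+O(k^{-2N+1}),
\end{equation}
where $\kappa\ne0$ depends only on the masses.
\end{lemma}

\begin{proof}
We have $\e^{-\im k\theta\cdot x}H\e^{\im k\theta\cdot x}=H-2\im k\theta\cdot\nabla+k^2|\theta|^2$. For proper $A$, equation \eqref{eq:normal} is therefore equivalent to $P_{A,0}=P_{A,1}=0$ and
\[
 |\theta_A|^2P_{A,n+2}=2\im(\theta_A\cdot\nabla)P_{A,n+1}-[H,P_{A,n}]-\sum_{j\in A}q_jP_{A\setminus j,n}.
\]
By \eqref{eq:theta} this recursion has a unique solution, and the statements about the coefficients follow by induction. Induction also gives $P_{A,n}=0$ for $n<2|A|$ and
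\[
 P_{A,2|A|}=(-1)^{|A|}c_A\prod_{j\in A}q_j,\qquad c_\emptyset=1,\quad c_A=|\theta_A|^{-2}\sum_{j\in A}c_{A\setminus j}>0 .
\]
Since $\theta_\I=0$, we obtain \eqref{eq:Q} with $\kappa=(-1)^{N-1}\sum_jc_{\I\setminus j}$.
\end{proof}

Whenever we apply these series to a function, we truncate them. The symbol $\approx$ means that, for every $M$, the two sides differ by $O(k^{-M})$ once the series are truncated at a sufficiently high order. A quantity $\approx0$ is called \emph{negligible}. By non-stationary phase, $\int\e^{\im k\theta_A\cdot x}b\dd x$ is negligible if $A$ is proper and each derivative of $b$ is bounded in $L^1$.

If the edges of $A$ lie inside a cluster $C$, then $\theta_A\in X^C$. The same construction with $H^C$ then gives operators $\U^C_A$ on $X^C$. In the next lemma $C$ may also be the whole system.

\begin{lemma}\label{lem:eigen}
Let $(V_0,E)$ be regular for $H^C$. Let $\psi$ be a real normalized eigenfunction with eigenvalue $E$, and let $\Pi$ be the eigenprojection. Suppose that $\psi_\emptyset=\psi$ and that, for all non-empty sets $A$ of edges inside $C$, the functions $\psi_A\in L^2_\infty\cap\Sob^2$ and numbers $E_A$ satisfy $\Pi\psi_A=0$ and
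\begin{equation}\label{eq:eigen}
 (H^C-E)\psi_A=-\sum_{j\in A}w_j\psi_{A\setminus j}+\sum_{\emptyset\ne B\subset A}E_B\psi_{A\setminus B}.
\end{equation}
Then $E_A\approx0$ and $\psi_A\approx\U^C_A\psi$ in $L^2_\infty$ for proper $A$. If $C$ is the whole system, then
\begin{equation}\label{eq:eigentop}
 (H-E)\psi_\I\approx E_\I\psi-Q\psi\qquad\text{in }L^2_\infty .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|A|$. By \eqref{eq:normal}, \eqref{eq:eigen} and the induction hypothesis,
\[
 (H^C-E)(\psi_A-\U_A^C\psi)\approx E_A\psi .
\]
Pairing with $\psi$ gives $E_A\approx0$. Since $\Ran\Pi\subset\mathcal S$, non-stationary phase gives $\Pi\U_A^C\psi\approx0$. Now apply Lemma~\ref{lem:weights}(b). Inserting the result into \eqref{eq:eigen} for $A=\I$ gives \eqref{eq:eigentop}.
\end{proof}

Let $a$ be a partition. If all edges of $A$ lie inside clusters of $a$, put $\U_A^a=\prod_{C\in a}\U^C_{A_C}$, where $A_C$ consists of the edges of $A$ inside $C$. Otherwise put $\U^a_A=0$; this includes the case $A=\I$. By the Leibniz rule, the $\U^a_A$ satisfy \eqref{eq:normal} with $H_a$ in place of $H$ and with $q_j=0$ for the edges between different clusters. Uniqueness and locality in Lemma~\ref{lem:normal} show that
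\begin{equation}\label{eq:local}
 \U_A=\U_A^a\quad\text{on }\mathcal X_a,\qquad A\ne\I .
\end{equation}

\begin{corollary}\label{cor:channel}
If $V_0\in\mathcal O_\alpha$ and $\emptyset\ne A\subset\I$, then $(E_\alpha)_A\approx0$ and $(\varphi_\alpha)_A\approx\U_A^a\varphi_\alpha$ in $L^2(X^a)$.
\end{corollary}

\begin{proof}
For $C\in a$, the eigenfunction $\psi(V)=\varphi_C(V)/\langle\varphi_C(V_0),\varphi_C(V)\rangle$ is analytic with values in the weighted spaces (Appendix~\ref{app:states}). Its coefficients satisfy the hypotheses of Lemma~\ref{lem:eigen}, and every non-empty set of edges inside $C$ is proper. For such a set $A$, the quantity $(\int\psi^2)_A=\sum_{B\subset A}\int\psi_B\psi_{A\setminus B}$ is negligible by non-stationary phase. Hence the conclusion of the lemma also holds for $\varphi_C=(\int\psi^2)^{-1/2}\psi$. It remains to take the tensor product over $C$.
\end{proof}

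\section{Stability of the channels}\label{sec:stable}

We shall differentiate the scattering matrix between stable channels. To cover all channels, we need to know that generically there are no others. This is a counterpart for pair potentials of the genericity theorem in \cite{AHS}, and we include a proof.

\begin{lemma}\label{lem:persist}
Let $V_0\in\D_\rho$. Suppose that $H(V)$ has an eigenvalue $E(V)$ of constant multiplicity $n$ for all $V$ near $V_0$. Assume that $E(\cdot)$ is continuous at $V_0$ and that $E=E(V_0)\notin\mathcal T(V_0)$. Then $n=1$ and $E<\Sigma(V_0)$.
\end{lemma}

\begin{proof}
Let $H=H(V_0)$, and let $\Pi$, $\mathcal R$, $\mathsf R$ be as in Lemma~\ref{lem:weights}. Fix a real normalized $\psi\in\Ran\Pi$. By the compactness in that lemma, $\|\Pi\varphi\|\ge\|\varphi\|/2$ on $\Ker(H(V)-E(V))$ for $V$ near $V_0$. The dimensions agree, so there is a unique eigenfunction $\psi(V)$ with $\Pi\psi(V)=\psi$. These functions are bounded in $L^2_\infty$.

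Let $V=V_0+w(t)$, where $w$ is linear in $t\in\R^p$. The eigenvalue equation gives
\[
 E(V)-E=\langle\psi,w(t)\psi(V)\rangle,\qquad\psi(V)=\psi+\mathsf R\bigl[(E(V)-E-w(t))\psi(V)\bigr].
\]
Suppose that $\psi(V)$ is a polynomial in $t$ up to $O(|t|^l)$ in $L^2_\infty$; this is true for $l=0$. Then $E(V)$ and the expression in brackets are polynomials up to $O(|t|^{l+1})$. The latter takes values in the closed subspace $\mathcal R$, so its Taylor coefficients lie in $\mathcal R$. Hence $\psi(V)$ is a polynomial up to $O(|t|^{l+1})$. Thus $\psi(V)$ and $E(V)$ have Taylor series at $V_0$, and Lemma~\ref{lem:eigen} applies.

Consider a continuous linear functional on $L^2_\infty$ that vanishes on the closed subspace $\mathcal R+\C\psi$. It has the form $h\mapsto\int\varphi h$, where $\|\varphi\|_{-r}<\infty$ for some $r$ and $(H-E)\varphi=0$. By \eqref{eq:eigentop} we have $\int\varphi Q\psi\approx0$. So \eqref{eq:Q} gives $\int U\varphi\psi=0$ for all choices of the $q_j$, and $\varphi=0$ by \eqref{eq:ucp}. The Hahn--Banach theorem yields
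\begin{equation}\label{eq:onto}
 L^2_\infty=\mathcal R+\C\psi .
\end{equation}
Applying $\Pi$, we see that $n=1$.

Since $\Sigma$ is a threshold, $E\ne\Sigma$. Suppose that $E>\Sigma$. Among the partitions that attain the minimum in the HVZ theorem, take one with the largest number of clusters. Its clusters have discrete ground states, which are simple. They form a stable channel $\alpha$ with $E_\alpha=\Sigma$. Let $f=\chi Y$ be a wave packet with $\|Y\|=1$ and $\chi=1$ near $E$. Let $\Pi_\varepsilon$ be the spectral projection of $H$ for $\{0<|\lambda-E|<\varepsilon\}$. Then $\|\Pi_\varepsilon W_\alpha^-f\|^2=2\varepsilon$ for small $\varepsilon$. On the other hand, Lemma~\ref{lem:states}(d) gives
\[
 \Pi_\varepsilon W_\alpha^-f=\Pi_\varepsilon h+O(\varepsilon),\qquad h=\int\e^{\im\sigma E}F(\sigma)\dd\sigma\in L^2_\infty,
\]
and $\Pi_\varepsilon h=O(\varepsilon)$ by \eqref{eq:onto}. This is a contradiction.
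\end{proof}

\begin{proposition}\label{prp:stable}
For generic $V$ in $\D_\rho$, or in an admissible space, all eigenvalues of $H$ and of the $H^C$ are simple and discrete. In particular, all channels are stable.
\end{proposition}

\begin{proof}
It suffices to treat $H$, since each $H^C$ is an operator of the same kind. For $R\in\mathbb N$ let $\Gamma_R$ be the set of $(V,E)$ with $|E|\le R$ for which there is $\psi\in\Ker(H(V)-E)$ with $\|\psi\|\le1$ and $\|\psi\|_{L^2(B_R)}\ge1/2$. By weak compactness in $\Sob^2$ and Rellich's theorem, $\Gamma_R$ is closed with respect to the supremum norm. Define $\Gamma_R^C$ in the same way for $H^C$.

\emph{Step 1: For generic $V\in\D_\rho$, no threshold is an eigenvalue.} For a partition $a$ and $R\in\mathbb N$, consider the closed set of those $V$ for which there are numbers $E_C$, $C\in a$, with $(V,E_C)\in\Gamma^C_R$ and $(V,\sum E_C)\in\Gamma_R$. We show that it has no interior. Let $w\ge0$, $w\ne0$, be a potential in $\D_\rho$ for one pair of particles from different clusters. Along the line $V+tw$ the $H^C$ do not change, so $\sum E_C$ takes only countably many values. Let $\psi_t$ and $\psi_{t'}$ be eigenfunctions with the same eigenvalue for $t\ne t'$. Then $w^{1/2}\psi_t$ and $w^{1/2}\psi_{t'}$ are orthogonal, and they are non-zero by unique continuation. Since $L^2$ is separable, the line meets our set in countably many points.

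\emph{Step 2.} Let $\mathcal B_R$ consist of those $(V,E)\in\Gamma_R$ for which either $E\ge\Sigma(V)$, or else $E\le\Sigma(V)-1/R$ and $E$ is a multiple eigenvalue. The sets $\pi(\mathcal B_R)$ are closed in the supremum norm, and their union is the set of potentials that we must exclude.

Suppose that $\pi(\mathcal B_R)$ contains an open subset $O$ of $\D_\rho$. Choose a point of $O$ as in Step~1. The fibre of $\mathcal B_R$ over it is compact and consists of regular points. After shrinking $O$, all points of $\mathcal B_R$ over $O$ are therefore regular, with bounded multiplicity. Apply Lemma~\ref{lem:select} to the closed sets $Z_n$ of those points that have multiplicity at least $n$. We obtain an eigenvalue $E(V)$ of constant multiplicity on an open set, with $(V,E(V))\in\mathcal B_R$. At a continuity point that is generic in the sense of Step~1, this contradicts Lemma~\ref{lem:persist}.

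Thus $\pi(\mathcal B_R)$ is nowhere dense in every $\D_\rho$. By density it is also nowhere dense in every admissible space.
\end{proof}

\section{Derivatives of the scattering matrix}\label{sec:deriv}

Fix $\rho$ and two labels $\alpha,\beta$. Let $\mathcal W\subset\D_\rho\times\R$ be the open set of strictly regular points $(V,\lambda)$ with $V\in\mathcal O_\alpha\cap\mathcal O_\beta$ and $\lambda>\max\{E_\alpha(V),E_\beta(V)\}$. For $Y\in\mathcal Y_a$ and $Y'\in\mathcal Y_b$ we study the amplitude
\[
 s(V,\lambda)=\langle Y',S_{\beta\alpha}(V;\lambda)Y\rangle .
\]
We call a function on an open subset of $\D_\rho\times\R$ \emph{smooth} if it is $C^\infty$ on finite-dimensional affine subspaces and every derivative in fixed directions is continuous.

We first show that the operators $\U_A$ describe the perturbed scattering states for polynomially long times.

\begin{lemma}\label{lem:wkb}
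Let $u$ be as in Lemma~\ref{lem:states}. Fix $\nu\ge1$ and put $T=k^\nu$. Uniformly for $-T\le\tau\le2T$ we have, in $L^2$,
\[
 u_A(\tau)\approx\U_Au(\tau)\quad(A\ne\I),\qquad
 u_\I(\tau)\approx-\im\int_{-T}^\tau\e^{-\im(\tau-\sigma)H}Qu(\sigma)\dd\sigma .
\]
\end{lemma}

\begin{proof}
Consider first $\tau=-T$. By Lemma~\ref{lem:states}(b) and Corollary~\ref{cor:channel},
\[
 u_A(-T)\approx u_A^0(-T)\approx\U_A^au^0(-T),\qquad A\subset\I .
\]
Here the derivatives of $\e^{\im TE_\alpha(V)}$ are negligible, since $T$ is a fixed power of $k$. For $A=\I$ the right-hand side is zero. For $A\ne\I$ it is $\approx\U_Au(-T)$, by \eqref{eq:local} and Lemma~\ref{lem:states}(c).

Differentiating the Schr\"odinger equation in its integral form gives
\[
 u_A(\tau)=\e^{-\im(\tau+T)H}u_A(-T)-\im\sum_{j\in A}\int_{-T}^\tau\e^{-\im(\tau-\sigma)H}w_ju_{A\setminus j}(\sigma)\dd\sigma .
\]
For $A\ne\I$ we have $(\im\partial_\tau-H)\U_Au=-[H,\U_A]u$, and $u(\tau)$ is bounded in every $\Sob^l$. By \eqref{eq:normal}, the functions $\U_Au$ thus satisfy the same integral equations up to negligible errors. Each time integration costs only a factor $3T$. The first assertion follows by induction on $|A|$, and the second follows from the equation for $A=\I$.
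\end{proof}

\begin{proposition}\label{prp:deriv}
The amplitude $s$ is smooth on $\mathcal W$. At every point $(V_0,\lambda_0)\in\mathcal W$:
\begin{enumerate}
\item[(a)] $(\partial_\lambda^js)_A\approx0$ for all $j\ge0$ and all proper $A$.
\item[(b)] If $Y,Y'\ne0$, there are non-zero solutions $\Psi,\tilde\Psi$ of $(H(V_0)-\lambda_0)\Psi=0$, independent of the $q_j$, such that
\[
 \lim_{k\to\infty}k^{2(N-1)}s_\I=\frac{\kappa}{2\pi\im}\int_XU\tilde\Psi\Psi\dd x .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Local decay.} Let $I$ be an interval as in Lemma~\ref{lem:decay} that lies above both channel energies. Choose a real $\chi\in C_c^\infty(I)$ equal to $1$ near $\lambda_0$. Let $f=\chi Y$ and $g=\chi Y'$ be the wave packets at $V_0$; we keep them fixed when $V$ varies. Put
\[
 u(\tau)=\e^{-\im\tau H}W_\alpha^-f,\qquad\tilde u(\tau)=\e^{-\im\tau H}W_\beta^-\bar g,\qquad G(V,\tau)=\langle W_\beta^+g,u(\tau)\rangle .
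\]
Note that $\bar g$ is again a wave packet, and that $\overline{W_\beta^+g}=W_\beta^-\bar g$. Since $\e^{-\im\sigma H}$ is symmetric for the bilinear pairing,
\begin{equation}\label{eq:G}
 G(V,\tau)=\int_X\tilde u(\sigma)\,u(\tau-\sigma)\dd x\qquad\text{for every }\sigma .
\end{equation}
Furthermore, $G$ is the Fourier transform in $\lambda$ of $s(V,\lambda)$ multiplied by two small translates of $\chi$.

Apply Lemma~\ref{lem:decay} with a cut-off that equals $1$ near $\supp\chi$, and use Lemma~\ref{lem:states}(d) for $u$ and $\tilde u$. For each $l$ we obtain a neighborhood $\mathcal N_l$ of $V_0$ on which
\begin{equation}\label{eq:localdecay}
 |\langle h,u(\tau)\rangle|+|\langle h,\tilde u(\tau)\rangle|\lesssim\jp\tau^{-l}\|\jp D^{l+1}h\|,\qquad|G(V,\tau)|\lesssim\jp\tau^{-l}.
\end{equation}
Fourier inversion gives, for $(V,\lambda)$ near $(V_0,\lambda_0)$,
\begin{equation}\label{eq:inversion}
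 2\pi s(V,\lambda)=\int\e^{\im\tau\lambda}G(V,\tau)\dd\tau .
\end{equation}

At $V_0$, interpolate between \eqref{eq:localdecay} and the uniform Sobolev bounds. This shows that $u(\tau)$ and $\tilde u(\tau)$ decay rapidly in every local Sobolev norm as $|\tau|\to\infty$. Hence
\[
 \Psi=\int\e^{\im\tau\lambda_0}u(\tau)\dd\tau,\qquad\tilde\Psi=\int\e^{\im\tau\lambda_0}\tilde u(\tau)\dd\tau
\]
are tempered solutions of $(H-\lambda_0)\Psi=0$. By Lemma~\ref{lem:states}(d),
\[
 \int\e^{-\im\tau\lambda}\chi(\lambda)^2\|Y\|^2\dd\lambda=\langle u(0),u(\tau)\rangle=\int\langle F(\sigma),u(\tau+\sigma)\rangle\dd\sigma .
\]
Integrating against $\e^{\im\tau\lambda_0}$ gives $2\pi\|Y\|^2=\int\e^{-\im\sigma\lambda_0}\langle F(\sigma),\Psi\rangle\dd\sigma$. So $\Psi\ne0$ if $Y\ne0$, and the same argument applies to $\tilde\Psi$.

\emph{Step 2: Long times.} Let $v_1,\dots,v_p\in\D_\rho$ have supremum norm at most $1$, and regard $G(V+\sum t_iv_i,\tau)$ as a function of $t$. By Lemma~\ref{lem:states}(b), its derivatives of order $l$ are $O(\jp\tau^l)$. For $|\gamma|<l$, Taylor's formula gives
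\[
 |\partial_t^\gamma G|_{t=0}\lesssim\delta^{-|\gamma|}\sup_{|t|\le\delta}|G|+\delta^{l-|\gamma|}\sup_{|t|\le\delta}|\nabla_t^lG| .
\]
Take $|\tau|\ge1$ and $\delta=\tau^{-2}$. If $V+\sum t_iv_i\in\mathcal N_l$ for all $|t|\le\tau^{-2}$, we get
\begin{equation}\label{eq:tail}
 |\partial_t^\gamma G|_{t=0}\lesssim|\tau|^{2|\gamma|-l},
\end{equation}
with a constant independent of $V$ and of the $v_i$.

For fixed directions, \eqref{eq:tail} holds for $V$ near $V_0$ and all large $|\tau|$. For fixed $\tau$, each derivative of $G$ is continuous in $V$, because $G$ is continuous and its higher derivatives are bounded. Since $l$ is arbitrary, \eqref{eq:inversion} shows that $s$ is smooth and may be differentiated under the integral sign.

Now let the $v_i$ be the real and imaginary parts of the $w_j$. Their $C^n$-norms are $O(k^n)$, and $\mathcal N_l$ contains a $C^n$-ball about $V_0$ for some $n=n(l)\ge1$. So \eqref{eq:tail} holds at $V_0$ for $|\tau|\ge T=k^\nu$, provided that $\nu\ge n(l)$ and $k$ is large. Given $j$ and $M$, take $l=2N+j+M+1$ and $\nu=n(l)$. Then
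\begin{equation}\label{eq:tail2}
 \int_{|\tau|\ge T}|\tau|^j|G_A(\tau)|\dd\tau=O(k^{-M}),\qquad A\subset\I .
\end{equation}

\emph{Step 3: Times $|\tau|\le T$.} By \eqref{eq:G} with $\sigma=-T$,
\[
 G_A(\tau)=\sum_{B\subset A}\int_X\tilde u_{A\setminus B}(-T)\,u_B(\tau+T)\dd x .
\]
We apply Lemma~\ref{lem:wkb} to both factors. If $A$ is proper, each term is, up to a negligible error,
\[
 \int_X\e^{\im k\theta_A\cdot x}\bigl(P_{A\setminus B}\tilde u(-T)\bigr)\bigl(P_Bu(\tau+T)\bigr)\dd x .
\]
This is negligible by non-stationary phase, uniformly in $\tau$. Together with \eqref{eq:inversion} and \eqref{eq:tail2}, this proves (a).

Let $A=\I$. The term with $B=\emptyset$ is negligible because $\tilde u_\I(-T)\approx0$. For proper $B$ the phase disappears. The integrand is then supported in the compact set $K_B\cap K_{\I\setminus B}=K_\I$, where $\tilde u(-T)$ and its derivatives are negligible. Only $B=\I$ remains, and we obtain
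\[
 G_\I(\tau)\approx-\im\int_{-T}^{\tau+T}\!\!\int_X\tilde u(\tau-\sigma)\,Qu(\sigma)\dd x\dd\sigma .
\]
The coefficients of $Q$ are supported in $K_\I$. By local decay we may extend the $\sigma$-integral to $\R$ with a negligible error. The resulting convolution decays rapidly in $\tau$, uniformly in $k$. Using \eqref{eq:inversion} and \eqref{eq:tail2} again, we find
\[
 2\pi s_\I\approx-\im\int_X\tilde\Psi\,Q\Psi\dd x .
\]
Now (b) follows from \eqref{eq:Q}.
\end{proof}

\section{Non-zero transmission for generic pair potentials}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $N\ge2$, $d\ge1$, and let the masses be arbitrary.
\begin{enumerate}
\item[(a)] Let $\rho>0$. For generic $V\in\D_\rho$ we have
\[
 S_{\beta\alpha}(\lambda)\ne0
\]
for all channels $\alpha,\beta$ and every $\lambda>\max\{E_\alpha,E_\beta\}$ that is not a threshold. If $d\ge2$, then, in addition, $1_{\Omega'}S_{\beta\alpha}(\lambda)1_\Omega$ has infinite rank for all non-empty open sets $\Omega\subset\Sp_a$ and $\Omega'\subset\Sp_b$.
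\item[(b)] For generic $V$ in any admissible space, the same conclusions hold for all channels $\alpha,\beta$ and almost every $\lambda>\max\{E_\alpha,E_\beta\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
In any admissible space, the potentials with $S_{\beta\alpha}\ne0$ form an open dense subset of $\mathcal O_\alpha\cap\mathcal O_\beta$.
\end{corollary}

The corollary follows from part (b) and Lemma~\ref{lem:states}(a), which makes $S_{\beta\alpha}$ weakly continuous. For the theorem we must exclude zeros of the amplitudes that move with the potential. The next lemma does this, although the first derivatives of the amplitudes may vanish.

\begin{lemma}\label{lem:zeros}
Let $\mathbf s$ be a smooth $\C^2$-valued function on an open subset of $\D_\rho\times\R$. Assume that at every point:
\begin{enumerate}
\item[(i)] $(\partial_\lambda^j\mathbf s)_A\approx0$ for all $j\ge0$, all proper $A$ and all choices of the $q_j$;
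\item[(ii)] for every linear functional $\ell\ne0$ on $\C^2$ there is a choice of the $q_j$ for which $\ell(\mathbf s_\I)$ is not negligible.
\end{enumerate}
Then the set of $V$ for which $\mathbf s(V,\cdot)$ has a zero is meagre.
\end{lemma}

\begin{proof}
The domain is a countable union of boxes $O\times K$ with $O$ open and $K$ compact. Fix such a box. Let $Z_n$ be the closed set of its points at which all derivatives of $\mathbf s$ of order less than $n$ vanish. By (ii), $Z_{N+1}=\emptyset$. We show that $\pi(Z_1)$ has no interior. Suppose that it has, and let $n$ and $\lambda(V)$ be as in Lemma~\ref{lem:select}.

\emph{Step 1: The function $\lambda(V)$ is smooth somewhere.} Let $V_1$ be a continuity point. Some real component $p$ of a derivative of $\mathbf s$ of order $n-1$ has a non-zero first derivative at $(V_1,\lambda(V_1))$. Note that $p=0$ on $Z_n$.

We may assume that $\partial_\lambda p\ne0$ at this point. Indeed, otherwise $\partial_vp\ne0$ for some $v\in\D_\rho$, on a box around the point. Let $\Gamma$ be the subset of that box where $p=\partial_\lambda p=0$. In each plane $(t,\lambda)\mapsto(V+tv,\lambda)$, the zero set of $p$ is locally a graph $t=t(\lambda)$, and $\Gamma$ consists of critical points of $t(\cdot)$. By Sard's theorem, the closed set $\pi(\Gamma)$ meets every line in the direction $v$ in a null set. So it is nowhere dense, and we can replace $V_1$ by a nearby continuity point outside $\pi(\Gamma)$.

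For $V$ near $V_1$, the number $\lambda(V)$ is now the unique zero of $p(V,\cdot)$ near $\lambda(V_1)$. By the implicit function theorem, $\lambda$ is $C^\infty$ on finite-dimensional affine subspaces in a neighborhood $O_1$ of $V_1$.

\emph{Step 2.} If all $\partial_\lambda^j\mathbf s$ vanished on the graph of $\lambda$ over $O_1$, then all derivatives of $\mathbf s$ would vanish there, contrary to $Z_{N+1}=\emptyset$. Let $j\ge1$ be minimal such that $\partial_\lambda^j\mathbf s(V_0,\lambda(V_0))\ne0$ for some $V_0\in O_1$. We take this $V_0$ as the base point. Differentiating the identity $\partial_\lambda^{j-1}\mathbf s(V,\lambda(V))=0$ gives, for proper $A$,
\[
 \lambda_A\,\partial_\lambda^j\mathbf s+(\partial_\lambda^{j-1}\mathbf s)_A+\cdots=0 .
\]
Each omitted term is a product of a factor $(\partial_\lambda^i\mathbf s)_{B'}$ with $B'\subsetneq A$ and at least one factor $\lambda_B$ with $\emptyset\ne B\subsetneq A$. By (i) and induction on $|A|$, we get $\lambda_A\approx0$ for all proper $A$. Differentiating $\mathbf s(V,\lambda(V))=0$ in all $N$ directions then gives
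\[
 \mathbf s_\I+\lambda_\I\,\partial_\lambda\mathbf s\approx0 .
\]
Choose $\ell\ne0$ with $\ell(\partial_\lambda\mathbf s)=0$ at the base point. Then $\ell(\mathbf s_\I)\approx0$ for all choices of the $q_j$, contrary to (ii).
\end{proof}

For finite-dimensional subspaces $L\subset\mathcal Y_a$ and $L'\subset\mathcal Y_b$, let $\mathsf M(V,\lambda)\colon L\to L'$ be the compression of $S_{\beta\alpha}(V;\lambda)$.

\begin{proposition}\label{prp:rank}
Let $\dim L<\dim L'$. For generic $V\in\D_\rho$, the map $\mathsf M(V,\lambda)$ is injective for every $\lambda$ with $(V,\lambda)\in\mathcal W$.
\end{proposition}

\begin{proof}
Consider a point of $\mathcal W$ at which $\mathsf M$ has rank $r<\dim L$. Choose bases such that the upper left $r\times r$ block $\mathsf M_{11}$ is invertible near this point. There, the rank equals $r$ exactly when the Schur complement
\[
 \mathsf N=\mathsf M_{22}-\mathsf M_{21}\mathsf M_{11}^{-1}\mathsf M_{12}
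\]
vanishes; for $r=0$ we take $\mathsf N=\mathsf M$. The matrix $\mathsf N$ has at least two rows and one column. Let $\mathbf s$ consist of two entries of one column. Proposition~\ref{prp:deriv}(a) and the chain rule give condition (i) of Lemma~\ref{lem:zeros}. They also give
\[
 \mathsf N_\I\approx\begin{pmatrix}-\mathsf M_{21}\mathsf M_{11}^{-1}&1\end{pmatrix}\mathsf M_\I\begin{pmatrix}-\mathsf M_{11}^{-1}\mathsf M_{12}\\1\end{pmatrix},
\]
where the outer factors are evaluated at the base point. For $\ell\ne0$ we thus have $\ell(\mathbf s_\I)\approx s_\I$, where $s$ is the amplitude of certain non-zero $Y\in L$ and $Y'\in L'$. Condition (ii) now follows from Proposition~\ref{prp:deriv}(b) and \eqref{eq:ucp}.

By Lemma~\ref{lem:zeros}, the points of rank $r$ in this neighborhood have a meagre projection. For each $r$, countably many such neighborhoods cover all points of rank $r$.
\end{proof}

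To pass to short-range potentials we use the following analogue of the continuity theorem in \cite[Sec.~5]{HPW}.

\begin{lemma}\label{lem:strong}
Let $V_n\to V$ in $\mathcal V_\mu$, and assume that all channels of $V$ are stable. Then $S_{\beta\alpha}(V_n)\to S_{\beta\alpha}(V)$ strongly.
\end{lemma}

\begin{proof}
Let $f\in L^2(X_a)$ and $\varepsilon>0$. By asymptotic completeness there is a finite set of channels $\gamma$, including $\beta$, such that
\[
 \Bigl\|W_\alpha^-(V)f-\sum_\gamma W_\gamma^+(V)g_\gamma\Bigr\|<\varepsilon,\qquad g_\gamma=S_{\gamma\alpha}(V)f .
\]
By Lemma~\ref{lem:states}(a), this inequality persists for the wave operators of $V_n$, with the same $g_\gamma$, when $n$ is large. Apply $W_\beta^+(V_n)^*$ and use the orthogonality of the channels. This gives $\|S_{\beta\alpha}(V_n)f-g_\beta\|<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
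For each pair of partitions we fix a countable family of pairs $(L,L')$ with $\dim L<\dim L'$. If $d=1$, we take one pair with dimensions $1$ and $2$. If $d\ge2$, we take countable bases of the topologies of $\Sp_a'$ and $\Sp_b'$. For any two basic sets and any $n\ge1$, we choose spaces of dimensions $n$ and $n+1$ whose elements are supported in these sets. At a given energy, the conclusions of the theorem hold if all the corresponding maps $\mathsf M$ are injective.

(a) Intersect the residual set of Proposition~\ref{prp:stable} with those of Proposition~\ref{prp:rank}, for all pairs of labels and all chosen $(L,L')$. Call the result $\mathcal G_\rho$. For $V\in\mathcal G_\rho$ all channels are stable, and $H$ has no eigenvalue in $[\Sigma,\infty)$. So every non-threshold $\lambda>\max\{E_\alpha,E_\beta\}$ satisfies $(V,\lambda)\in\mathcal W$, and (a) follows.

(b) Let $\mathcal V$ be admissible. The set $\mathcal G=\bigcup_\rho\mathcal G_\rho$ is dense in $\mathcal V$. Fix $\alpha,\beta,L,L'$ and $R\in\mathbb N$. For $V\in\mathcal O=\mathcal O_\alpha\cap\mathcal O_\beta$, let $z(V)$ be the Lebesgue measure of the set of $\lambda\in(\max\{E_\alpha,E_\beta\},R)$ at which $\mathsf M(V,\lambda)$ is not injective. Thresholds are countable, so $z=0$ on $\mathcal G\cap\mathcal O$.

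Let $V_n\to V\in\mathcal G\cap\mathcal O$ in $\mathcal V$, and let $J$ be a compact interval above $E_\alpha(V)$ and $E_\beta(V)$. Apply Lemma~\ref{lem:strong} to wave packets $\chi Y$ with $\chi=1$ near $J$. The channel energies converge, and translations are continuous in $L^2(\R)$. Hence the entries of $\mathsf M(V_n,\cdot)$ converge to those of $\mathsf M(V,\cdot)$ in $L^2(J)$. Since $\det\mathsf M^*\mathsf M>0$ almost everywhere for $V$, it follows that $z(V_n)\to0$.

Thus, for every $m\in\mathbb N$, the interior of $\{z<1/m\}$ contains $\mathcal G\cap\mathcal O$. Its union with $\mathcal V\setminus\overline{\mathcal O}$ is open and dense. Intersect these sets over the countably many choices of $\alpha,\beta,L,L',R,m$, and with the residual set of Proposition~\ref{prp:stable}. This proves (b).
\end{proof}

\begin{remark}
(a) Let $d\ge2$, and prescribe a subspace of $\mathcal Y_a$ of countable dimension, for instance one that is dense in $L^2(\Sp_a)$. Proposition~\ref{prp:rank} shows that, for generic $V\in\D_\rho$, every block $S_{\beta\alpha}(\lambda)$ is injective on this subspace at all non-threshold energies above $E_\alpha$ and $E_\beta$. We do not claim injectivity on all of $L^2(\Sp_a)$.

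(b) The theorem concerns distinguishable particles whose pair potentials vary independently and are not required to be rotation invariant. Under symmetry constraints one has to allow for selection rules, and the perturbations \eqref{eq:w} are no longer available. These cases, and long-range forces, are not treated here.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Rearrangement of three particles]
Let $N=3$, and suppose that the pairs $(12)$ and $(13)$ have bound states with energies $E_\alpha,E_\beta<0$. For generic $V\in\D_\rho$ with this property, Theorem~\ref{thm:main} shows that the reaction
\[
 (12)+3\longrightarrow(13)+2
\]
takes place at every non-threshold energy above $\max\{E_\alpha,E_\beta\}$, in particular at negative energies. The break-up $(12)+3\to1+2+3$ takes place at every positive energy.

The effective force is explicit in this case. We have $|\theta_j|^2=1/(2m_j)+1/(2m_{j+1})$, and the recursion in Lemma~\ref{lem:normal} gives $\kappa=2\sum_{i<j}|\theta_i|^{-2}|\theta_j|^{-2}$. For unit masses the leading term of $Q$ is
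\[
 6k^{-4}\,q_1(x_1-x_2)\,q_2(x_2-x_3)\,q_3(x_3-x_1).
\]
\end{example}

\begin{example}[Closed channels]\label{ex:closed}
Let $N=3$, $m_1=m_2$ and $V_{13}=V_{23}$. Let $V_{12}$ be even, with an even and an odd bound state. These define two channels $\alpha,\beta$ with the partition $a=\{\{1,2\},\{3\}\}$. The exchange of $x_1$ and $x_2$ commutes with $H$. It acts as the identity on $X_a$ and as $-1$ on $X^a$. Hence the ranges of $W_\alpha^-$ and $W_\beta^+$ lie in different eigenspaces of the exchange, and $S_{\beta\alpha}=0$, although all three pairs may interact strongly. If the two eigenvalues are simple and discrete, Corollary~\ref{cor:main} shows that an arbitrarily small change of the pair potentials opens these channels to each other.
\end{example}

\appendix

\section{A weighted estimate}\label{app:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Take a neighborhood of $(V_0,E_0)$ on which $V$ and $E$ are bounded and \eqref{eq:mourre} holds with fixed constants. We claim that for each $r\ge0$ there is $R$ such that, uniformly on this neighborhood,
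\begin{equation}\label{eq:weighted}
 \|u\|_r\lesssim\|(H-E)u\|_{r+1}+\|u\|_{L^2(B_R)},\qquad u\in\Sob^2 .
\end{equation}
For $0<\varepsilon<1$ put
\[
 \Theta=\frac r2\log\frac{\jp x^2}{1+\varepsilon\jp x^2},\qquad\nabla\Theta=\gamma x,\qquad\gamma=\frac r{\jp x^2(1+\varepsilon\jp x^2)}\ge0 .
\]
All constants below are independent of $\varepsilon$. Let $u\in\Sob^2$ have compact support, and put $v=\e^\Theta u$ and $h=\e^\Theta(H-E)u$. Then
\begin{equation}\label{eq:conj}
 (H-E)v=h+bv-2\im\gamma Dv,\qquad b=|\nabla\Theta|^2-x\cdot\nabla\gamma=O(\jp x^{-2}).
\end{equation}
Let $\mathsf m=\|h\|_1+\|v\|_{-1}$. Pairing \eqref{eq:conj} with $v$ and with $\jp x^{-2}v$ gives $\|\nabla v\|\lesssim\mathsf m+\|v\|$ and $\|\nabla v\|_{-1}\lesssim\mathsf m$. Hence $\|(H-E)v\|\lesssim\mathsf m$. Moreover,
\[
 \langle v,H'v\rangle=-2\operatorname{Im}\langle(H-E)v,Dv\rangle=-2\operatorname{Im}\langle h+bv,Dv\rangle-4\|\gamma^{1/2}Dv\|^2,
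\]
which is bounded above by a constant times $\mathsf m(\mathsf m+\|v\|)$. Now \eqref{eq:mourre} gives $\|v\|\lesssim\mathsf m$. The part of $\|v\|_{-1}$ outside a large ball can be absorbed, so that
\[
 \|\e^\Theta u\|\lesssim\|\e^\Theta(H-E)u\|_1+\|u\|_{L^2(B_R)}.
\]
For general $u\in\Sob^2$, apply this to $\zeta(x/n)u$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. Since $\Theta$ is bounded and $\|[\Delta,\zeta(\cdot/n)]u\|_1\to0$, the inequality holds for $u$. Letting $\varepsilon\to0$ proves \eqref{eq:weighted}.

Part (a) follows from \eqref{eq:weighted}, elliptic regularity and Rellich's theorem. Suppose that the estimate in (b) fails. Then there are $u_n$ with $\|u_n\|_r=1$, $\|(H-E_0)u_n\|_{r+1}\to0$ and $\Pi u_n\to0$. A subsequence converges weakly in $\Sob^2$, and locally in $L^2$, to an element of $\Ran\Pi\cap\Ker\Pi=\{0\}$. This contradicts \eqref{eq:weighted}.
\end{proof}

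\section{Estimates for scattering states}\label{app:states}

\begin{proof}[Proof of Lemma~\ref{lem:states}]
Conjugation by $\jp{\varepsilon x}^r$ changes $H^C$ by an operator of relative size $O(\varepsilon)$. Hence the resolvent of $H^C$ on a small circle about $E_C$ is bounded in each norm $\|\cdot\|_r$. The bound is uniform for complex potentials that are close to $V_0$ in the supremum norm. By the Riesz formula, $E_\alpha(V)$ and $\varphi_\alpha(V)$ are analytic, the latter in every weighted norm, and their derivatives are controlled by the supremum norms of the directions. On $\D_\rho$, elliptic regularity bounds each Schwartz seminorm of $\varphi_\alpha(V)$ near $V_0$.

The support of $\hat f$ is a compact subset of the cone over $\Sp'_a$. By non-stationary phase \cite[Thm.~XI.14]{RS}, there is $\delta>0$ with the following property. The function $\e^{\im\tau\Delta}f$ and its derivatives are $O((1+|x_a|+|\tau|)^{-\infty})$ wherever the centres of two clusters are at distance at most $2\delta|\tau|$. Let $i$ and $j$ lie in different clusters. Since $\varphi_\alpha$ decays rapidly, it follows that
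\begin{equation}\label{eq:cook}
 \|u^0(\tau)\|_{L^2(\{|x_i-x_j|\le\delta|\tau|\})}=O(\jp\tau^{-\infty}).
\end{equation}
The same holds for the derivatives of $u^0$ with respect to $V$, which produce only powers of $\tau$. For $V\in\D_\rho$ it also holds in weighted Sobolev norms. Cook's formula reads
\begin{equation}\label{eq:cook2}
 u(\tau)=u^0(\tau)-\im\int_{-\infty}^\tau\e^{-\im(\tau-\sigma)H}I_au^0(\sigma)\dd\sigma .
\end{equation}

(a) By \eqref{eq:cook}, $\|I_au^0(\sigma)\|\lesssim\jp\sigma^{-\mu}$, locally uniformly in $\mathcal V_\mu$. So $W_\alpha^-f=u(0)$ is continuous in $V$ by dominated convergence. The wave packets span a dense subspace, and $W_\alpha^+$ is obtained by complex conjugation.

(b) For $V$ and all directions in $\D_\rho$, the function $I_au^0(\sigma)$ and its derivatives with respect to $V$ are $O(\jp\sigma^{-\infty})$ in $L^2$. By the Dyson series, a derivative of order $n$ of $\e^{-\im\tau H}$ has norm at most $|\tau|^n$. Differentiating \eqref{eq:cook2} gives the second estimate. The first follows from $u(\tau)=\e^{-\im\tau H}u(0)$.

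(c) The state $u$ has bounded energy, and the domain of $H^l$ is $\Sob^{2l}$. So $u(\tau)$ is bounded in every Sobolev norm, and clearly so is $u^0(\tau)$. The rest follows from (b) by interpolation and from \eqref{eq:cook}.

(d) Let $\eta$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Integrate the derivative of $\e^{\im\sigma H}\eta(\sigma)u^0(\sigma)$ over $\R$. This gives the formula with $F=-\eta'u^0-\im\eta I_au^0$, and the bounds follow from the weighted Sobolev form of \eqref{eq:cook}.
\end{proof}

\end{document}
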